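\documentclass[reqno, eucal]{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bV}{{\boldsymbol V}}
\newcommand{\bal}{{\boldsymbol \alpha}}
\newcommand{\bbe}{{\boldsymbol \beta}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[3d $L$ Operator and Spin $R$ Matrices]
{3d $\boldsymbol{L}$ Operator and Spin $\boldsymbol{R}$ Matrices of
$\boldsymbol{B^{(1)}_n}$, $\boldsymbol{D^{(1)}_n}$ and
$\boldsymbol{D^{(2)}_{n+1}}$: A Short Proof of the Kuniba--Sergeev Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{center}{\bf Abstract}
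\end{center}
\vspace{0.3cm}
Kuniba and Sergeev showed that a product of oscillator valued 3d $L$ operators,
evaluated between boundary vectors, is the quantum $R$ matrix for the spin
representations of $B^{(1)}_n$, $D^{(1)}_n$ or $D^{(2)}_{n+1}$.
We give a short self-contained proof.
Its only calculation with products of oscillators is one identity between
$2$ by $2$ matrices.
The lowering generators and the forks of the Dynkin diagrams
are handled by symmetry.

\section{Introduction}

Solutions of the tetrahedron equation \cite{Z} give rise to solutions of the
Yang-Baxter equation when one direction of the three-dimensional (3d) lattice is
treated as internal.
For their oscillator valued 3d $L$ operator, Bazhanov and Sergeev \cite{BS} closed
this direction by a trace and found quantum $R$ matrices of type $A$.
Kuniba and Sergeev \cite{KS} closed it by the boundary vectors of \cite{S}.
Their main result \cite[Theorem 7.1]{KS} is that the outcome is the quantum $R$ matrix
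for the spin representations of $U_q(B^{(1)}_n)$, $U_q(D^{(1)}_n)$ \cite{O}
or $U_q(D^{(2)}_{n+1})$, according to the vectors chosen.

The proof in \cite{KS} checks Jimbo's linear equations \cite{Ji}
one matrix element at a time.
For the raising generators this leads to three families of $2^8$ and two families of $2^4$
expressions in the oscillators, from which the nontrivial ones must be extracted
and reduced. The lowering generators need a second calculation of the same kind.
The $D^{(2)}_{n+1}$ case was extended in \cite{KOS2} to mixed products of
3d $L$ operators and 3d $R$ matrices.
For products of 3d $R$ matrices alone there is an operator proof in \cite[Sec.~4.3]{KOS1},
singled out in \cite[Sec.~3.7]{K18} as the simplest one in that setting.
It too consists of five separate calculations, three of them quadratic in
the oscillators of the internal direction, to be repeated for the lowering generators.
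See \cite{K22} for a general account of the subject.

In this paper we prove the theorem of \cite{KS} from three observations.
\begin{enumerate}
\item Composed with the flip, the $L$ operator is $1\oplus T\oplus 1$ with a
\emph{symmetric} $2$ by $2$ matrix $T$.
The equations for the lowering generators are therefore the transposes of those for
the raising generators.
\item The oscillator relations are the four entries of an identity $TJT=J$
with a numerical matrix $J$.
The coproduct of a raising generator at an inner node is built from $J$ and identity maps.
This settles the nodes $1,\ldots,n-1$.
\item Next to the second boundary vector, the matrix product is invariant under reversal of
the outermost spins. This reversal exchanges the two nodes of a fork of the Dynkin diagram,
so the equation at the end node follows from the one at the inner node.
\end{enumerate}
Only the short end nodes remain, and there the equations are
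the linear relations obeyed by the first boundary vector.

We keep from \cite{KS} the plan of checking Jimbo's equations locally,
on one or two layers.
The identity $TJT=J$ is not new. It is the presentation of quantum $SL_2$ by an
invariant bilinear form, due to Dubois-Violette and Launer \cite{DL}, specialized to
a symmetric matrix, and the link between the oscillators and quantized coordinate rings is
well known \cite{KO}.
Exchanges of particles and holes on individual layers occur in \cite{K18} and
\cite[Sec.~2.2]{KP}, where they serve to vary the construction.
Our contribution is to use these structures in place of the case-by-case calculation.
No result of the papers just cited is assumed.

Sections \ref{sec:osc}--\ref{sec:red} introduce the $L$ operator, the boundary vectors and
the matrix product, and derive the few properties that we need.
Section \ref{sec:qr} recalls the definition of the quantum $R$ matrices.
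Section \ref{sec:main} states and proves the theorem.
The uniqueness implicit in the definition of the quantum $R$ matrices is quoted
from Jimbo in \cite{KS}. For completeness we prove it in Appendix \ref{sec:app}.

\section{Oscillators and the 3d $L$ operator}\label{sec:osc}

Let $q$ and $x$ be indeterminates and $\K=\C(q^{1/2})$. Scalars are taken in $\K((x))$.
The oscillator algebra of \cite{KS} has generators $\ba^\pm,\bk$ and relations
$\bk\,\ba^\pm=p^{\pm1}\ba^\pm\bk$, $\ba^\pm\ba^\mp=1-p^{\mp1}\bk^2$.
We impose from the start the identification of parameters made in the theorem, and set
\begin{equation}\label{pq}
p^{1/2}=\mathrm{i}q,\qquad \kappa=-\mathrm{i}\bk\qquad(\mathrm{i}=\sqrt{-1}).
\end{equation}
Then $p=-q^2$ and the relations become
\begin{equation}\label{osc}
\kappa\,\ba^\pm=-q^{\pm2}\ba^\pm\kappa,\qquad \ba^\pm\ba^\mp=1-q^{\mp2}\kappa^2 .
\end{equation}

Let $V$ have the basis $v_0,v_1$, and let $W=V\ot V$ have the basis
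\[
w_0=v_0\ot v_0,\quad w_1=v_0\ot v_1,\quad w_2=v_1\ot v_0,\quad w_3=v_1\ot v_1 .
\]
We write $P$ for the flip $u\ot v\mapsto v\ot u$ on any tensor square.
The 3d $L$ operator ${\mathscr L}$ of \cite{BS,KS} and its companion $L=P{\mathscr L}$ are
the following oscillator valued matrices on $W$:
\begin{equation}\label{L}
{\mathscr L}=\begin{pmatrix}1&0&0&0\\0&\kappa&\ba^-&0\\0&\ba^+&\kappa&0\\0&0&0&1\end{pmatrix},
\qquad
L=\begin{pmatrix}1&0&0\\0&T&0\\0&0&1\end{pmatrix},\qquad
T=\begin{pmatrix}\ba^+&\kappa\\ \kappa&\ba^-\end{pmatrix}.
\end{equation}
(In \cite{KS}, $w_2$ is listed before $w_1$.)
Here and below, the middle block refers to the span $U$ of $w_1,w_2$.
With $J=\left(\begin{smallmatrix}0&q\\ q^{-1}&0\end{smallmatrix}\right)$,
the four relations \eqref{osc} say exactly that
\begin{equation}\label{TJT}
TJT=\begin{pmatrix}
q\,\ba^+\kappa+q^{-1}\kappa\,\ba^+ & q\,\ba^+\ba^-+q^{-1}\kappa^2\\
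q\,\kappa^2+q^{-1}\ba^-\ba^+ & q\,\kappa\,\ba^-+q^{-1}\ba^-\kappa
\end{pmatrix}=J .
\end{equation}

\section{Boundary vectors in Fock space}\label{sec:chi}

In the Fock space and its dual we use the unnormalized bases
$|m\rangle=(\ba^+)^m|0\rangle$ and $\langle m|=\langle0|(\ba^-)^m$, $m\ge0$. Thus
\[
\ba^+|m\rangle=|m+1\rangle,\qquad \ba^-|m\rangle=(1-p^{2m})|m-1\rangle,\qquad
\kappa|m\rangle=qp^m|m\rangle,
\]
and the right action on $\langle m|$ is given by the same formulas with $\ba^+$ and $\ba^-$
exchanged. The pairing is $\langle m|m'\rangle=\delta_{mm'}(p^2;p^2)_m$, where
$(z;p)_m=\prod_{j=0}^{m-1}(1-zp^j)$.
For $s=1,2$, the boundary vectors of \cite{S,KS}, written as series, are
\begin{equation}\label{chi}
|\chi_s(x)\rangle=\sum_{m\ge0}\frac{x^m\,|sm\rangle}{(p^{s^2};p^{s^2})_m},\qquad
\langle\overline\chi_s(x)|=\sum_{m\ge0}\frac{x^m\,\langle sm|}{(p^{s^2};p^{s^2})_m}.
\end{equation}
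The $m$th coefficient is $x/(1-p^{s^2m})$ times the preceding one.
Hence applying $x\ba^+$ to $|\chi_1(x)\rangle$ multiplies the coefficient of $|m\rangle$ by
$1-p^m$, and applying $\ba^-$ multiplies it by $x(1+p^{m+1})$.
These factors are the eigenvalues of $1-q^{-1}\kappa$ and $x(1-q\kappa)$ on $|m\rangle$.
For $s=2$ the same recursion gives $\ba^-|\chi_2(x)\rangle=x\ba^+|\chi_2(x)\rangle$.
Setting $x=1$ for the kets, and exchanging $\ba^\pm$ for the bras, we obtain
\begin{align}
&(\ba^++q^{-1}\kappa-1)|\chi_1(1)\rangle=0, &&(\ba^-+q\kappa-1)|\chi_1(1)\rangle=0,
\label{ket1}\\
&\langle\overline\chi_1(x)|(x\ba^-+q^{-1}\kappa-1)=0,
&&\langle\overline\chi_1(x)|(\ba^++xq\kappa-x)=0,\label{bra1}\\
&(\ba^+-\ba^-)|\chi_2(1)\rangle=0, &&\langle\overline\chi_2(x)|(\ba^+-x\ba^-)=0.\label{chi2}
\end{align}

\section{2d reduction of the $L$ operator}\label{sec:red}

The space $\bV=V^{\ot n}$ has the basis $v_\bal=v_{\alpha_1}\ot\cdots\ot v_{\alpha_n}$,
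$\bal\in\{0,1\}^n$. It splits as $\bV_+\oplus\bV_-$ according to the sign
$(-1)^{|\bal|}$, where $|\bal|=\sum_j\alpha_j$.
We identify $\bV\ot\bV$ with $W^{\ot n}$ by pairing the $j$th factors of the two copies
of $\bV$, and call $j$ a site.
A matrix $Y$ on $V$ or on $W$, acting at the site $j$, is denoted by $Y_{(j)}$.

For $(s,t)=(1,1),(2,1),(2,2)$ put
\begin{equation}\label{S}
S=\langle\overline\chi_s(x)|\,L_{(1)}L_{(2)}\cdots L_{(n)}\,|\chi_t(1)\rangle
\in\mathrm{End}(\bV\ot\bV).
\end{equation}
Its entries lie in $\K[[x]]$, since each power of $x$ receives finitely many contributions.
The matrix $PS$ is the same product with ${\mathscr L}$ in place of $L$.
Its nonzero entries have the form $\langle\overline\chi_s(x)|{\mathcal O}|\chi_t(1)\rangle$
with ${\mathcal O}$ a word in $\ba^\pm,\kappa$.
The matrix ${\mathscr R}^{s,t}(x)$ of \cite[Sec.~5]{KS} is obtained from $PS$ by dividing
each such entry by
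\begin{equation}\label{den}
\langle\overline\chi_s(x)|\kappa^{\epsilon}|\chi_t(1)\rangle=q^\epsilon+O(x).
\end{equation}
Here $\epsilon=1$ if $(s,t)=(2,2)$ and ${\mathcal O}$ contains an odd number of letters $\kappa$,
and $\epsilon=0$ otherwise.

Let $(s,t)=(2,2)$ and consider the entry of $PS$ for
$v_\bal\ot v_\bbe\mapsto v_{\bal'}\ot v_{\bbe'}$.
Its word has one letter for each site with $\alpha_j\ne\beta_j$.
The letter is $\ba^\pm$ if both spins change at that site, and $\kappa$ if neither does.
Both boundary vectors involve only even states, so the entry vanishes unless the
number of letters $\ba^\pm$ is even. In that case $\epsilon\equiv|\bal|+|\bbe| \pmod 2$. Thus
\begin{equation}\label{block}
PS\ \text{preserves each}\ \bV_\varepsilon\ot\bV_{\varepsilon'},\
\text{and on it}\ {\mathscr R}^{2,2}(x)\ \text{is a scalar multiple of}\ PS .
\end{equation}

\section{Spin representations and their quantum $R$ matrices}\label{sec:qr}

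We attach to $(s,t)=(1,1),(2,1),(2,2)$ the algebras $D^{(2)}_{n+1}$, $B^{(1)}_n$, $D^{(1)}_n$
respectively. We assume $n\ge s+t-1$, which includes all the usual ranks.
On $V$ let
\[
X^+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
X^-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
H=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
In the spin representation on $\bV$ (see \cite{O} and \cite[Sec.~6]{KS}),
the Chevalley generators act by
\begin{equation}\label{spin}
\begin{array}{lll}
X^+_i=X^+_{(i)}X^-_{(i+1)},\quad & H_i=H_{(i)}-H_{(i+1)}\quad & (0<i<n),\\[1.5mm]
X^+_0=X^-_{(1)}, & H_0=-H_{(1)} & (s=1),\\[1.5mm]
X^+_0=X^-_{(1)}X^-_{(2)}, & H_0=-H_{(1)}-H_{(2)} & (s=2),\\[1.5mm]
X^+_n=X^+_{(n)}, & H_n=H_{(n)} & (t=1),\\[1.5mm]
X^+_n=X^+_{(n-1)}X^+_{(n)},\quad & H_n=H_{(n-1)}+H_{(n)}\quad & (t=2),
\end{array}
\end{equation}
and $X^-_i$ is the transpose $(X^+_i)^\top$.
We have dropped a nonzero constant factor from each $X^\pm_i$, since it cancels from
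the equations below. Set
\begin{gather*}
\Delta(X^\pm_i)=q^{H_i}\ot X^\pm_i+X^\pm_i\ot q^{-H_i},\qquad
\Delta(H_i)=H_i\ot1+1\ot H_i,\\
\Delta_0(y,z)=y\,q^{H_0}\ot X^+_0+z\,X^+_0\ot q^{-H_0}.
\end{gather*}

The quantum $R$ matrix $R(x)\in\mathrm{End}(\bV\ot\bV)$ is defined in \cite{KS},
following \cite{Ji}, by three conditions on $R(x)$ and $\check R(x)=PR(x)$.
\begin{enumerate}
\item[(R1)] $\check R(x)$ commutes with $\Delta(X^\pm_i)$ and $\Delta(H_i)$ for $1\le i\le n$.
\item[(R2)] $\check R(x)\,\Delta_0(1,x)=\Delta_0(x,1)\,\check R(x)$.
\item[(R3)] For $B^{(1)}_n$ and $D^{(2)}_{n+1}$, the diagonal entry of $R(x)$ at
$v_{0,\ldots,0}\ot v_{0,\ldots,0}$ is $1$.
For $D^{(1)}_n$, $R(x)$ preserves each $\bV_\varepsilon\ot\bV_{\varepsilon'}$, and its
diagonal entries at the four vectors $v_{0,\ldots,0,\alpha}\ot v_{0,\ldots,0,\beta}$ are $1$.
\end{enumerate}
At most one matrix satisfies them (Proposition \ref{pr:uniq}).
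It is denoted by $R_{B^{(1)}_n}(x)$, $R_{D^{(2)}_{n+1}}(x)$ or $R_{D^{(1)}_n}(x)$.

\section{Main theorem}\label{sec:main}

\begin{theorem}[{\cite[Theorem 7.1]{KS}}]\label{th:main}
If $p^{1/2}=\mathrm{i}q$, then
\[
{\mathscr R}^{2,1}(x)=R_{B^{(1)}_n}(x),\qquad
{\mathscr R}^{1,1}(x)=R_{D^{(2)}_{n+1}}(x),\qquad
{\mathscr R}^{2,2}(x)=R_{D^{(1)}_n}(x).
\]
\end{theorem}

\begin{remark}
It was observed in \cite[Remark 7.2]{KS} that $\chi_2$ accompanies a fork of the Dynkin
diagram. The proof shows why: the relations \eqref{chi2} express the invariance of $S$ under
the diagram automorphism of that fork.
The two ends are treated independently. Hence the proof also gives (R1) and (R2) for $S$ when
$(s,t)=(1,2)$, a case anticipated in the same remark and included in \cite{KOY}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
For the diagonal entries in (R3) the word ${\mathcal O}$ is $\kappa^\epsilon$.
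So ${\mathscr R}^{s,t}(x)$ satisfies (R3) by \eqref{den} and \eqref{block}.
It differs from $PS$ by a scalar or, for $D^{(1)}_n$, by a scalar on each
$\bV_\varepsilon\ot\bV_{\varepsilon'}$, and the generators of $D^{(1)}_n$ preserve $\bV_\pm$.
It is therefore enough to prove (R1) and (R2) with $S$ in place of $\check R(x)$.

A matrix with scalar entries commutes with $L_{(j)}$ if it does not involve the site $j$.
Hence $SY-Y'S$, for scalar matrices $Y,Y'$ acting on one site or on two adjacent sites, is
obtained from \eqref{S} by forming the same difference on the factors at those sites alone.
We use this in each step. In terms of the matrix units $E_{ab}\colon w_b\mapsto w_a$,
the matrices on $W$ that occur are
\begin{equation}\label{AB}
\begin{aligned}
A_1&=q^{H}\ot X^+=q^{\frac12}E_{01}+q^{-\frac12}E_{23},&
B_1&=q^{-H}\ot X^-=q^{-\frac12}E_{10}+q^{\frac12}E_{32},\\
A_2&=X^+\ot q^{-H}=q^{-\frac12}E_{02}+q^{\frac12}E_{13},&
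B_2&=X^-\ot q^{H}=q^{\frac12}E_{20}+q^{-\frac12}E_{31}.
\end{aligned}
\end{equation}

\smallskip
$\bullet$ {\it The generators $H_i$ and $X^-_i$}.
The matrix $L$ commutes with $H\ot1+1\ot H=\mathrm{diag}(1,0,0,-1)$,
so $S$ commutes with every $\Delta(H_i)$.
The entries of $S$ are
$\langle\overline\chi_s(x)|L_{a_1b_1}\cdots L_{a_nb_n}|\chi_t(1)\rangle$, and $L_{ab}=L_{ba}$.
Thus $S^\top=S$. Since $\Delta(X^-_i)=\Delta(X^+_i)^\top$, it remains to treat
$X^+_0,\ldots,X^+_n$.

\smallskip
$\bullet$ {\it The nodes $0<i<n$}.
Here $\Delta(X^+_i)$ is $A_1\ot B_1+A_2\ot B_2$ acting on the sites $i,i+1$.
By \eqref{AB} this equals
\begin{equation}\label{bulk}
\sum_a E_{0a}\ot E_{a0}+\sum_a E_{a3}\ot E_{3a}
+\sum_{a,b}J_{ab}\,E_{a3}\ot E_{b0}+\sum_{a,b}J_{ab}\,E_{0a}\ot E_{3b},
\end{equation}
where $a,b\in\{1,2\}$. Each of the four sums commutes with $L_{(i)}L_{(i+1)}$.
Indeed, the first two are the maps $u\ot w_0\mapsto w_0\ot u$ and $w_3\ot u\mapsto u\ot w_3$
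for $u\in U$. On all these vectors $L_{(i)}L_{(i+1)}$ just replaces $u$ by $Tu$.
Multiplying the third sum by $L_{(i)}L_{(i+1)}$ from the right does not change it,
while multiplying from the left replaces $J_{ab}$ by
\[
\sum_{a',b'}T_{aa'}\,J_{a'b'}\,T_{bb'}=(TJT)_{ab}\overset{\eqref{TJT}}{=}J_{ab}.
\]
As $T$ is symmetric, the same holds for the fourth sum with left and right exchanged.

\smallskip
$\bullet$ {\it The end nodes with $s=2$ or $t=2$}.
Let $\sigma_y=X^-+yX^+$ be the spin reversal $v_0\mapsto v_1$, $v_1\mapsto yv_0$.
Conjugation by $\sigma_y$ sends $H$ to $-H$ and $X^\pm$ to $y^{\mp1}X^\mp$.
The matrices $g=\sigma_1\ot\sigma_y$ and $g'=\sigma_y\ot\sigma_1$ on $W$ both send
$w_0\mapsto w_3$ and $w_3\mapsto yw_0$. So $Lg-g'L$ kills $w_0$ and $w_3$, and on $U$ it is
\begin{equation}\label{flip}
T\begin{pmatrix}0&1\\y&0\end{pmatrix}-\begin{pmatrix}0&y\\1&0\end{pmatrix}T
=(\ba^+-y\ba^-)\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
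\end{equation}

If $t=2$, take $y=1$. By \eqref{flip} and \eqref{chi2}, $S$ commutes with $g_{(n)}$.
By the previous step it then commutes with
$g_{(n)}\Delta(X^+_{n-1})g_{(n)}^{-1}=\Delta(X^+_n)$.

If $s=2$, take $y=x$. Now \eqref{flip} and \eqref{chi2} give $Sg_{(1)}=g'_{(1)}S$.
Moreover $S$ commutes with $\Delta(X^+_1)$, and by \eqref{spin}
\[
x\,g_{(1)}\Delta(X^+_1)\,g_{(1)}^{-1}=\Delta_0(1,x),\qquad
x\,g'_{(1)}\Delta(X^+_1)\,(g'_{(1)})^{-1}=\Delta_0(x,1).
\]
This proves (R2).

\smallskip
$\bullet$ {\it The end nodes with $s=1$ or $t=1$}.
If $t=1$, then $\Delta(X^+_n)=(A_1+A_2)_{(n)}$.
If $s=1$, then $\Delta_0(y,z)=(yB_1+zB_2)_{(1)}$.
By \eqref{AB} and the symmetry of $T$,
\[
[L,A_1+A_2]=\begin{pmatrix}0&-\xi^\top&0\\0&0&\xi\\0&0&0\end{pmatrix},\qquad
L(B_1+xB_2)-(xB_1+B_2)L=\begin{pmatrix}0&0&0\\ \eta&0&0\\0&-\eta^\top&0\end{pmatrix},
\]
where
\begin{align*}
\xi&=T\begin{pmatrix}q^{\frac12}\\q^{-\frac12}\end{pmatrix}
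-\begin{pmatrix}q^{\frac12}\\q^{-\frac12}\end{pmatrix}
=\begin{pmatrix}q^{\frac12}(\ba^++q^{-1}\kappa-1)\\ q^{-\frac12}(\ba^-+q\kappa-1)\end{pmatrix},\\
\eta&=T\begin{pmatrix}q^{-\frac12}\\xq^{\frac12}\end{pmatrix}
-\begin{pmatrix}xq^{-\frac12}\\q^{\frac12}\end{pmatrix}
=\begin{pmatrix}q^{-\frac12}(\ba^++xq\kappa-x)\\ q^{\frac12}(x\ba^-+q^{-1}\kappa-1)\end{pmatrix}.
\end{align*}
The relations \eqref{ket1} and \eqref{bra1} say that $\xi\,|\chi_1(1)\rangle=0$ and
$\langle\overline\chi_1(x)|\,\eta=0$.
The first gives (R1) for $X^+_n$ and the second gives (R2).
\end{proof}

\appendix
\section{Uniqueness of $R(x)$}\label{sec:app}

The following fact is standard; see \cite{Ji}, and \cite{KOS2} for related irreducibility
results. We prove it by the usual cyclic vector argument, carried out at $x=0$.

\begin{proposition}\label{pr:uniq}
At most one matrix with entries in $\K((x))$ satisfies {\rm (R1)--(R3)}.
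\end{proposition}

\begin{proof}
Let $M=M'=\bV$ if $t=1$, and let $M,M'\in\{\bV_+,\bV_-\}$ if $t=2$.
Let $u\ot u'\in M\ot M'$ be the basis vector named in (R3).
Read $\alpha_j=1$ as a particle at the site $j$. Then $X^+_0$ creates $s$ particles at the
left end, $X^+_1,\ldots,X^+_{n-1}$ move a particle one step to the right, and $X^+_n$ removes
$t$ particles at the right end. The $X^-_i$ undo these moves. We note two consequences.

(a) $M$ is generated from $u$ by $X^-_1,\ldots,X^-_n$.
Indeed, every configuration in $M$ is brought to $u$ by moving particles to the right and
removing them.

(b) $M'$ is generated from $u'$ by $X^+_0,\ldots,X^+_n$.
To build a configuration from the empty one, create $s$ particles at a time and move them to
their places, rightmost first. If $s=2$ and the number of particles is odd, start instead from
$v_{1,0,\ldots,0}$. This vector is reached from $u'$ by creating a pair, moving its right
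member as far as possible, and applying $X^+_n$.

Now let $Y$ be the difference of two solutions $\check R(x)$, restricted to $M\ot M'$.
The eigenvalues of $\Delta(H_1),\ldots,\Delta(H_n)$ on $v_\bal\ot v_\bbe$ determine
$\bal+\bbe$, so $u\ot u'$ spans its weight space in $M\ot M'$.
Hence $Y(u\ot u')=0$ by (R1) and (R3).
Suppose $Y\neq0$, and let $Y_0\ne0$ be the coefficient of the lowest power of $x$ in $Y$.
The kernel $N$ of $Y_0$ contains $u\ot u'$. By (R1) and (R2) it is stable under
$\Delta(X^\pm_i)$ for $i\ge1$ and under $q^{H_0}\ot X^+_0$.
Since $X^+_iu=0$ for $i\ge1$, the space $\{v\in M'\mid u\ot v\in N\}$ is stable under
$X^+_0,\ldots,X^+_n$. By (b), $u\ot M'\subset N$.
If $v$ is a weight vector with $v\ot M'\subset N$ and $i\ge1$, applying $\Delta(X^-_i)$ shows
that $X^-_iv\ot M'\subset N$. By (a), $N=M\ot M'$, which contradicts $Y_0\ne0$.
\end{proof}

Section \ref{sec:main} exhibits a solution of (R1)--(R3) over $\K((x))$.
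These conditions form a linear system over $\K(x)$, so the unique solution is rational in $x$.
Thus the existence and rationality of $R(x)$ need not be assumed either.

\end{document}
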